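\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\blacksquare$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\Gp}{\Gamma_+}
\newcommand{\Gm}{\Gamma_-}
\newcommand{\g}{\gamma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{A Short Proof of the Index Bounds for Networks with\\
  Attractive and Repulsive Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the edge weights of a network take both signs, its Laplacian can
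have eigenvalues of both signs. Bronski and DeVille bounded the numbers
of positive, negative and zero eigenvalues in terms of the numbers of
components of the positive and negative subgraphs, and showed that the
two extreme cases occur on open sets of weights. We prove their theorem
in two paragraphs by evaluating the quadratic form on two subspaces. The
vectors that are constant on each positive component give the bounds,
and the vectors that vanish at one chosen vertex of each positive
component give their tightness. The only tools are the spectral theorem
for symmetric matrices and the Cauchy--Schwarz inequality. The argument
also describes each of the open sets by one explicit inequality, whose
constant is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Problem Formulation}

The linear stability of a network is often decided by the signs of the
eigenvalues of a Laplacian matrix, and one would like to read off these
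signs from the wiring of the network as far as possible.

Throughout, $\G$ is a simple connected graph with vertices $1,\dots,N$
and edge set $E$. Each edge $ij$ carries a nonzero real weight
$\g_{ij}=\g_{ji}$. The {\em signed Laplacian} of $\G$ is the symmetric
matrix $\LL$ given by
\begin{equation}\label{eq:L}
  (\LL x)_i=\sum_{j:\,ij\in E}\g_{ij}(x_j-x_i),\qquad x\in\R^N.
\end{equation}
We write $n_-,n_0,n_+$ for its numbers of negative, zero and positive
eigenvalues, counted with multiplicity, and call
$\ind(\G)=(n_-,n_0,n_+)$ the {\em index}. The problem is to find what
the signs of the weights alone imply about the index. It has been
studied in several settings:

\begin{enumerate}
\item {\bf Coupled Oscillators.} The Jacobian of a Kuramoto network at a
  phase-locked state has the form~\eqref{eq:L}, and $n_+$ is the number
  of unstable directions~\cite{BD,BDF}.

\item {\bf Consensus.} The flow $\dot x=\LL x$ brings every initial
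  state to agreement exactly when the index is $(N-1,1,0)$. Zelazo and
  B\"urger~\cite{ZB} used effective resistance to determine how strong a
  single negative edge can be before this fails.

\item {\bf Power Networks.} Capacitive lines and large phase differences
  produce negative weights, and the index determines the type of an
  equilibrium~\cite{Chen}.
\end{enumerate}

The basic result is the theorem of Bronski and DeVille~\cite{BD},
restated below as Theorem~\ref{thm:main}. Their proof multiplies the
negative weights by a parameter and counts the eigenvalues that cross
zero as it varies. Chen et al.~\cite{Chen} later derived the bounds from
an inertia formula for multiport electrical networks. The following
example suggests a more direct approach.

\begin{example}
  Take the cycle on four vertices with $\g_{12}=a$, $\g_{34}=b$,
  $\g_{23}=-p$ and $\g_{41}=-q$, where $a,b,p,q>0$. Then
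  \[
    x^t\LL x=p(x_2-x_3)^2+q(x_4-x_1)^2-a(x_1-x_2)^2-b(x_3-x_4)^2.
  \]
  The vector $(0,0,1,1)$ is constant across the positive edges and gives
  the value $p+q>0$. Likewise $(0,1,1,0)$ gives $-a-b<0$, and
  $(1,1,1,1)$ lies in the kernel. Thus three of the four signs in the
  spectrum do not depend on the weights. On vectors $(0,u,0,v)$, which
  vanish at one end of each positive edge, the form equals
  $(p-a)u^2+(q-b)v^2$. So the fourth eigenvalue is negative as soon as
  the negative edges are weak enough.
\end{example}

In Section~\ref{sec:main} we show that these two kinds of test vectors
prove the whole theorem for every graph. That section is self-contained.
Section~\ref{sec:refine}, which the proof does not use, gives two
refinements and compares the argument with earlier ones, identifying the
ideas that we have borrowed.

\section{Main Theorem}\label{sec:main}

\subsection{Preliminaries}

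\begin{define}
  Let $E_+$ and $E_-$ be the sets of edges of positive and of negative
  weight.
  \begin{itemize}
  \item $\G_\pm$ is the graph with all $N$ vertices and edge set
    $E_\pm$, and $c(\G_\pm)$ is its number of components, isolated
    vertices included.
  \item With empty sums read as zero, we put
    \[
      Q_\pm(x)=\sum_{ij\in E_\pm}|\g_{ij}|(x_i-x_j)^2,\qquad
      R_\pm=\sum_{ij\in E_\pm}\frac1{|\g_{ij}|},\qquad
      C_\pm=\sum_{ij\in E_\pm}|\g_{ij}|.
    \]
  \end{itemize}
\end{define}

From~\eqref{eq:L} we have $\LL\one=0$, where $\one=(1,\dots,1)$, and
\begin{equation}\label{eq:form}
  x^t\LL x=Q_-(x)-Q_+(x).
\end{equation}
Reversing the signs of all the weights replaces $\LL$ by $-\LL$, and so
exchanges the subscripts $+$ and $-$ everywhere. We need one standard
fact from linear algebra.

\begin{lem}\label{lem:dim}
  If $x^t\LL x>0$ for every nonzero $x$ in a subspace $X\subseteq\R^N$,
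  then $n_+\ge\dim X$. If instead $x^t\LL x<0$ for every such $x$, then
  $n_-\ge\dim X$.
\end{lem}

\begin{proof}
  The eigenvectors with nonpositive eigenvalues span a space of
  dimension $N-n_+$ on which $x^t\LL x\le0$. In the first case this
  space meets $X$ only in $0$, so $\dim X\le n_+$. For the second case,
  replace $\LL$ by $-\LL$.
\end{proof}

\subsection{Statement and proof of main theorem}

The theorem below is the main theorem of~\cite{BD} (Theorem~2.10 in the
journal version), with the open sets made explicit.

\begin{thm}\label{thm:main}
  For a connected signed graph $\G$ and every choice of weights,
  \begin{equation}\label{eq:bounds}
    \begin{aligned}
      c(\Gp)-1&\le n_+\le N-c(\Gm),\\
      c(\Gm)-1&\le n_-\le N-c(\Gp),\\
      1&\le n_0\le N+2-c(\Gp)-c(\Gm).
    \end{aligned}
  \end{equation}
  Moreover,
  \begin{align}
    \ind(\G)&=\bigl(N-c(\Gp),\,1,\,c(\Gp)-1\bigr)
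      &&\text{if } R_+C_-<1,\label{eq:weak}\\
    \ind(\G)&=\bigl(c(\Gm)-1,\,1,\,N-c(\Gm)\bigr)
      &&\text{if } R_-C_+<1,\label{eq:strong}
  \end{align}
  and each of these two conditions defines a nonempty open set of
  weights with the prescribed signs.
\end{thm}

The idea is that $n_-+n_0+n_+=N$, so only lower bounds have to be
proved, and Lemma~\ref{lem:dim} supplies a lower bound for each subspace
on which the form has a fixed sign.

\medskip
\begin{proof}
  {\em The bounds.} Let $U$ be the space of vectors that are constant on
  each component of $\Gp$ and have $x_1=0$, so that $\dim U=c(\Gp)-1$. A
  nonzero $x\in U$ is not constant. Since $\G$ is connected, $x$ differs
  at the two ends of some edge, and this edge must be negative. Thus
  $Q_-(x)>0=Q_+(x)$, and Lemma~\ref{lem:dim} gives $n_+\ge c(\Gp)-1$.
  Reversing signs gives $n_-\ge c(\Gm)-1$, and $\LL\one=0$ gives
  $n_0\ge1$. Subtracting any two of these three inequalities from
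  $n_-+n_0+n_+=N$ gives the remaining upper bound in~\eqref{eq:bounds}.

  {\em Tightness.} Choose one vertex, the {\em root}, in each component
  of $\Gp$. Let $W$ be the space of vectors that vanish at the roots, so
  that $\dim W=N-c(\Gp)$. Any two vertices $k,l$ are either joined by a
  path in $\Gp$, or joined to their roots by two disjoint paths in
  $\Gp$. For $x\in W$, summing along these paths and applying the
  Cauchy--Schwarz inequality gives
  \begin{equation}\label{eq:path}
    (x_k-x_l)^2\le\Bigl(\sum_{ij\in E_+}|x_i-x_j|\Bigr)^2\le R_+\,Q_+(x).
  \end{equation}
  A nonzero $x\in W$ is not constant, so $Q_+(x)>0$ by~\eqref{eq:path}.
  Multiplying~\eqref{eq:path} by $|\g_{kl}|$ and summing over
  $kl\in E_-$ gives $Q_-(x)\le R_+C_-\,Q_+(x)$. If $R_+C_-<1$, then
  $x^t\LL x<0$, and Lemma~\ref{lem:dim} gives $n_-\ge N-c(\Gp)$. Together
  with $n_0\ge1$ and $n_+\ge c(\Gp)-1$ this accounts for all $N$
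  eigenvalues, which proves~\eqref{eq:weak}. The condition $R_+C_-<1$ is
  open, and it can always be met by scaling down the negative weights.
  Reversing signs proves the same for~\eqref{eq:strong}.
\end{proof}

\begin{remarks}
  The graphs with edges of only one sign need no separate treatment. For
  instance, if $E_+$ is empty then $R_+=0$ and $W=\{0\}$, and the proof
  gives the index $(0,1,N-1)$.

  Each pair of bounds in~\eqref{eq:bounds} differs by
  $\tau=N+1-c(\Gp)-c(\Gm)$, which is called the {\em flexibility}
  in~\cite{BD}. In particular the theorem shows that $\tau\ge0$.

  Here, as in~\cite{BD}, tightness means that the two indices
  \eqref{eq:weak} and~\eqref{eq:strong} occur on open sets. The upper
  bound on $n_0$ need not be attained. If $K_4$ is split into a positive
  and a negative path of three edges each, that bound is $4$, and
  equality would force $\LL=0$.
\end{remarks}

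\section{Refinements}\label{sec:refine}

In Section~\ref{sec:size} we show that the constant in
Theorem~\ref{thm:main} cannot be improved. In Section~\ref{sec:inter} we
apply the same estimate to the indices lying between the two extremes.
Section~\ref{sec:compare} relates the proof to earlier work.

\subsection{The size of the open sets}\label{sec:size}

Suppose that both signs occur, and multiply the negative weights by
$t>0$. This is the family of graphs used in~\cite{BD}. By
Theorem~\ref{thm:main}, the index is given by~\eqref{eq:weak} for
$t<1/(R_+C_-)$ and by~\eqref{eq:strong} for $t>R_-C_+$, where $R_\pm$
and $C_\pm$ are computed at $t=1$. Every change of index therefore takes
place between these two explicit values.

\begin{example}[Ring graph]\label{ex:ring}
  Let $N\ge3$, give the edges of the path $1,2,\dots,N$ arbitrary
  positive weights, and close the ring with one negative edge. Choose
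  $x$ with $x_{i+1}-x_i=1/\g_{i,i+1}$ for $1\le i<N$. Then $Q_+(x)=R_+$
  and $Q_-(x)=C_-R_+^2$, so
  \[
    x^t\LL x=R_+(R_+C_--1).
  \]
  If $R_+C_-\ge1$, the form is nonnegative at a nonconstant vector, and
  the index cannot be $(N-1,1,0)$. For these graphs the condition
  in~\eqref{eq:weak} is thus necessary as well as sufficient. This
  agrees with the effective resistance criterion of~\cite{ZB}.
\end{example}

\subsection{Intermediate indices}\label{sec:inter}

Bronski, DeVille and Koutsaki~\cite{BDK} showed that eigenvalues
generically cross zero one at a time, which implies that every index
with $n_0=1$ allowed by~\eqref{eq:bounds} occurs. The full set of
attainable indices is studied in~\cite{HMOV}. The path estimate gives an
explicit open set for each index with $n_0=1$.

\begin{prop}
  Let $T\subseteq E$ be a spanning tree with $m$ negative edges. If
  \[
    \rho:=\Bigl(\sum_{ij\in T}\frac1{|\g_{ij}|}\Bigr)
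          \Bigl(\sum_{ij\in E\setminus T}|\g_{ij}|\Bigr)<1,
  \]
  then $\ind(\G)=(N-1-m,\,1,\,m)$. Such a tree exists, and the condition
  holds on a nonempty open set of weights, for each integer $m$ with
  $c(\Gp)-1\le m\le N-c(\Gm)$.
\end{prop}

\begin{proof}
  Put $D(x)=\sum_{ij\in T}|\g_{ij}|(x_i-x_j)^2$. Summing along paths in
  $T$ as in~\eqref{eq:path} shows that the edges outside $T$ contribute
  at most $\rho D(x)$ in absolute value to $x^t\LL x$. The vectors with
  $x_1=0$ that are constant across the $N-1-m$ positive edges of $T$
  form a space of dimension at least $m$. For nonzero $x$ in this space,
  the edges of $T$ contribute exactly $D(x)>0$, so
  $x^t\LL x\ge(1-\rho)D(x)>0$. Hence $n_+\ge m$. Reversing signs gives
  $n_-\ge N-1-m$, and since $n_0\ge1$, all three are equalities.

  Extending a maximal forest of $\Gp$ to a spanning tree of $\G$ gives
  $m=c(\Gp)-1$, and extending one of $\Gm$ gives $m=N-c(\Gm)$. One can
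  pass between any two spanning trees by exchanging one edge at a time,
  and each exchange changes $m$ by at most one, so all intermediate
  values occur. Finally, the open condition $\rho<1$ is met by scaling
  down the weights outside $T$.
\end{proof}

\subsection{Comparison to earlier proofs}\label{sec:compare}

The proof in~\cite{BD} forms the reduced determinant of $\LL$ as a
polynomial in the parameter $t$, and then takes four steps:
\begin{enumerate}
\item the weighted matrix tree theorem and a count of edges in spanning
  trees give the lowest and highest powers of $t$;
\item the theory of definite matrix pencils shows that the roots are
  real;
\item degenerate perturbation theory shows that eigenvalues cross zero
  transversally;
\item the multiplicity of each root is matched with the number of
  eigenvalues crossing there.
\end{enumerate}
Chen et al.~\cite[Theorem~5 and Remark~4]{Chen} first develop Kron
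reduction and multiport networks, using generalized Schur complements.
They relate the inertia of $\LL$ to that of a conductance matrix, and
then obtain the bounds by a further argument. Another exact formula for
$n_+$, in terms of a matrix on the cycle space, is given in~\cite{BDF}.
These approaches carry extra information about particular weights, but
Theorem~\ref{thm:main} needs none of it. The proof in
Section~\ref{sec:main} uses no determinant, auxiliary matrix or change
of basis. It never compares the spectra of two different weightings, so
it does not even need the continuity of eigenvalues.

Its ingredients are not new. Lemma~\ref{lem:dim} is the easy half of the
Courant--Fischer principle~\cite[\S4.2]{HJ}. Up to the addition of
constants, $U$ is the space $S^+_{\rm fixed}$ of Bronski and
DeVille~\cite[\S2.3 of the arXiv version]{BD}. They introduce it after
proving their theorem, and show by contracting edges that the form is
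definite on it. Estimate~\eqref{eq:path} is the familiar path argument
for Poincar\'e inequalities, as in Diaconis and Stroock~\cite{DS}. The
extreme indices are found in~\cite{BD} by making the edges of one sign
weak, as they are here, and quantitative conditions for the stable case
$n_+=0$ appear in~\cite{ZB,BDK,Chen}. Our contribution is to observe
that $U$ and the sum rule $n_-+n_0+n_+=N$ already give all six bounds,
and that the space $W$ turns tightness into a single inequality, whether
or not $\Gp$ is connected.

\begin{thebibliography}{9}

\bibitem{BD}
J.~C. Bronski and L.~DeVille.
Spectral theory for networks with attractive and repulsive interactions.
arXiv:1303.0718, 2013. Journal version: Spectral theory for dynamics on
graphs containing attractive and repulsive interactions.
{\em SIAM J. Appl. Math.}, 74:83--105, 2014.

\bibitem{BDF}
J.~C. Bronski, L.~DeVille, and T.~Ferguson.
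Graph homology and stability of coupled oscillator networks.
arXiv:1508.01507, 2015.

\bibitem{BDK}
J.~C. Bronski, L.~DeVille, and K.~P. Koutsaki.
The spectral index of signed Laplacians and their structural stability.
arXiv:1503.01069, 2015.

\bibitem{Chen}
W.~Chen, D.~Wang, J.~Liu, Y.~Chen, S.~Z. Khong, T.~Ba\c{s}ar,
K.~H. Johansson, and L.~Qiu.
On spectral properties of signed Laplacians with connections to eventual
positivity. {\em IEEE Trans. Automat. Control}, 66, 2021.
arXiv:2009.03581.

\bibitem{DS}
P.~Diaconis and D.~Stroock.
Geometric bounds for eigenvalues of Markov chains.
{\em Ann. Appl. Probab.}, 1:36--61, 1991.

\bibitem{HMOV}
K.~Hassani Monfared, G.~MacGillivray, D.~D. Olesky, and
P.~van den Driessche.
Inertias of Laplacian matrices of weighted signed graphs.
{\em Special Matrices}, 7, 2019. arXiv:1912.03844.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson.
{\em Matrix Analysis}. Cambridge University Press, second edition, 2013.

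\bibitem{ZB}
D.~Zelazo and M.~B\"urger.
On the definiteness of the weighted Laplacian and its connection to
effective resistance. arXiv:1408.2187, 2014.

\end{thebibliography}

\end{document}
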